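\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{frontmatter}

\title{Generalized K\"ahler Reduction and the Bundles It Produces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bundles arise from generalized K\"ahler reduction. In the Hamiltonian case the zero level of the moment map is always a generalized holomorphic principal bundle over the quotient, so the additional hypotheses of earlier work can be dropped. Conversely, a generalized holomorphic principal bundle over a generalized K\"ahler manifold comes from a Hamiltonian reduction exactly when its structure extends to a suitable invariant Dirac structure. This holds for all line bundles and can fail in rank two. If non-Hamiltonian reductions are allowed, then every biholomorphic bundle, and in particular every generalized holomorphic bundle, is obtained.
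\end{abstract}

\end{frontmatter}

\section{Introduction}

In K\"ahler reduction, the zero level of the moment map is a principal bundle over the quotient, and its associated vector bundles are holomorphic. Y.~Wang \cite{W1} asked what remains of this for the generalized K\"ahler reduction of Bursztyn--Cavalcanti--Gualtieri \cite{BCG} and Lin--Tolman \cite{LT}. He showed that the associated bundles are always \emph{biholomorphic}, i.e.\ holomorphic for both complex structures of the quotient. For a Hamiltonian action with moment map $\mu$, he proved that they are generalized holomorphic provided that
\begin{equation}\label{wang}
d\mu(\nabla^-_XY)|_{\mu^{-1}(0)}=0,\qquad X\in\Gamma(\tau_+^{0,1}),\ Y\in\Gamma(\tau_-^{0,1}),
\end{equation}
where $\nabla^-$ is a Bismut connection and $\tau_\pm$ are the two natural horizontal distributions \cite[Thm.~7.2]{W1}. He checked this condition for a family of circle quotients giving $\CC P^2$. Later he reached the same conclusion for all \emph{strong} Hamiltonian actions, a class which contains the circle actions, by complexifying the group action \cite[Thm.~6.9]{W2}. To our knowledge this is the most general result so far.

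We first show that neither hypothesis is needed. Every Hamiltonian reduction yields a generalized holomorphic principal bundle, and Eq.~(\ref{wang}) is an identity (Thm.~\ref{direct}). The proof is short and uses only the Dirac reduction of \cite{BCG}.

Most of the paper concerns the converse: given a bundle over a generalized K\"ahler manifold $B$, is there a reduction producing both $B$ and the bundle? A generalized holomorphic principal bundle arises from a Hamiltonian reduction if and only if it has what we call a \emph{Dirac lift}, a condition which involves neither the metric nor the second generalized complex structure. If $B$ is compact, the manifold to be reduced can be taken compact (Thm.~\ref{hamconv}). Line bundles always satisfy the condition. For arbitrary reductions there is no obstruction at all: every biholomorphic bundle occurs (Thm.~\ref{univ}). Vector bundles thus fall into the classes
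\begin{align*}
&\{\text{from strong Hamiltonian reduction}\}\\
&\quad\subset\{\text{from Hamiltonian reduction}\}=\{\text{with a Dirac lift}\}\\
&\quad\subset\{\text{generalized holomorphic}\}\\
&\quad\subset\{\text{biholomorphic}\}=\{\text{from generalized K\"ahler reduction}\},
\end{align*}
and each inclusion is strict over a suitable compact base.

Both converses rest on the method of producing generalized K\"ahler metrics by Hamiltonian flows. It goes back to Joyce and was developed in \cite{Hi,Gu1,BGZ,GS}; we use Gualtieri's Dirac-geometric form of it \cite{Gu3}. Our task is to find degenerate structures near the principal bundle from which the flow reaches a positive metric without changing the quotient. Dirac lifts also have predecessors. Poisson and generalized complex structures on total spaces of line bundles appear in \cite{Po,CG}, and the lifting of co-Higgs fields to Poisson structures is studied in \cite{Ma}.

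In \S~\ref{bas} we fix conventions and recall the reduction procedure. \S~\ref{dir} contains the direct theorem and \S~\ref{lift} introduces Dirac lifts. The flow construction is set up in \S~\ref{flow} and applied to the two converses in \S~\ref{ham} and \S~\ref{gen}. In \S~\ref{ex} we separate the classes above and obtain irreducible bundles of every rank on $\CC P^2$ from Hamiltonian reduction.

\section{Basics of generalized K\"ahler reduction}\label{bas}

General references for this section are \cite{Gu0,Gu2,BCG}. The bundle $\TT\cM=T\cM\oplus T^*\cM$ carries the projection $\pi$ to $T\cM$, the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and, for a closed real 3-form $H$, the bracket
\begin{equation}\label{br}
[X+\xi,Y+\eta]=[X,Y]+\mathcal{L}_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.
\end{equation}
A \emph{Dirac structure} is an involutive maximal isotropic subbundle of $\TT_\CC\cM$. Real bundles are complexified without notice when they are compared with complex ones. A closed complex 2-form $F$ acts on Dirac structures by $e^F(X+\xi)=X+\xi+\iota_XF$.

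Let $P\subset\cM$ be a submanifold with conormal bundle $N^*P$. If $X$ is tangent to $P$, the \emph{restriction} of $X+\xi$ is $X+\xi|_{TP}$. When a Dirac structure $L$ satisfies $L\cap N^*P=0$, the restrictions of its elements form a Dirac structure on $P$.

Let $(\JJ_1,\JJ_2)$ be a generalized K\"ahler structure with $\ii$-eigenbundles $L_1,L_2$, and let $V_\pm$ be the $\pm1$-eigenbundles of $\cG=-\JJ_1\JJ_2$. Put
\begin{equation}\label{Lpm}
L_+=L_1\cap L_2\subset V_+,\qquad L_-=L_1\cap\bar L_2\subset V_-.
\end{equation}
Then $L_1=L_+\oplus L_-$ and $L_2=L_+\oplus\bar L_-$. The projection $\pi$ identifies the Lie algebroids $L_\pm$ with the bundles $T^{0,1}_\pm$ of two complex structures $J_\pm$. A \emph{generalized holomorphic vector bundle} is a complex vector bundle with a flat $L_1$-connection $\mathrm{D}$.

From now on $B$ is a generalized K\"ahler manifold, whose data $\tilde H$, $\tilde L_j$, $\tilde L_\pm$, $\tilde J_\pm$ carry a tilde. The group $G$ is compact and connected and acts from the left, and $V_a$ are the fundamental vector fields of a basis of $\mathfrak g$. For a principal $G$-bundle $q:P\to B$ we write $\cV$ for the vertical bundle and $\cA(P)=T_\CC P/G$ for the complex Atiyah algebroid.

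A pair of connections $\tau_\pm$ in $P$ is the same thing as a bundle map
\[
h:\tilde L_1\to\cA(P),\qquad q_*h=\pi.
\]
Namely, for $A\in\tilde L_\pm$ the vector $h(A)$ is the $\tau_\pm$-horizontal lift of $\pi(A)$. We write $\tau_\pm^{0,1}=h(\tilde L_\pm)$.

\begin{definition}
The pair $(P,h)$ is biholomorphic if $h|_{\tilde L_+}$ and $h|_{\tilde L_-}$ preserve brackets, i.e.\ if $\tau_\pm$ has curvature of type $(1,1)$ w.r.t.\ $\tilde J_\pm$. It is generalized holomorphic if $h$ preserves brackets.
\end{definition}

Sections of an associated vector bundle are equivariant functions $s$ on $P$. In the generalized holomorphic case $\mathrm{D}_As=h(A)s$ is therefore a flat $\tilde L_1$-connection. If $P_W$ is the unitary frame bundle of a Hermitian vector bundle $W$, then $\cA(P_W)$ is the Lie algebroid of first order operators on $W$ with scalar symbol, which does not depend on the metric. So generalized holomorphic (or biholomorphic) structures on $W$ and on $P_W$ are the same.

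We shall often replace $h$ by the isotropic subbundle
\[
\cL=\{h(A)+q^*\xi\mid A=X+\xi\in\tilde L_1\}=\cL_+\oplus\cL_-\subset\TT_\CC P,
\]
where $\cL_\pm$ corresponds to $\tilde L_\pm$. By Eq.~(\ref{br}), $\cL$ is involutive for the 3-form $q^*\tilde H$ if and only if $h$ preserves brackets.

Now let a generalized K\"ahler manifold $\cM$ be invariant under an isotropic trivially extended $G$-action. In an invariant splitting, this action is given by an equivariant family of sections $\varphi_a=V_a+\xi_a$ with $\langle\varphi_a,\varphi_b\rangle=0$ and $\iota_{V_a}H=d\xi_a$. Let $P\subset\cM$ be an invariant submanifold on which $G$ acts freely, and put
\[
K=\mathrm{span}\{\varphi_a\}\oplus N^*P,\qquad K^\cG=K^\bot\cap\cG K^\bot .
\]
The projection $K^\cG\to K^\bot/K$ is an isomorphism. We use the following two facts from \cite{BCG,Ca}; see also \cite[\S~3, \S~6]{W1}.

(i) $E_{red}=(K^\bot/K)/G$ is an exact Courant algebroid over $B=P/G$. If the values along $P$ of two sections of $\TT\cM$ form invariant sections of $K^\bot$, the same is true of their bracket, and this defines the bracket of $E_{red}$.

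(ii) If $\JJ_1K^\cG=K^\cG$, the operators $\JJ_j|_{K^\cG}$ define a generalized K\"ahler structure on $B$. Its eigenbundle $\tilde L_j$ is the image of $L_j\cap K^\cG$, and also of $L_j\cap K^\bot$.

In the situation of (ii) we speak of a \emph{generalized K\"ahler reduction}. For $A\in\tilde L_1$ let $\hat A$ be its lift to $L_1\cap K^\cG$, and set
\[
h(A)=\pi(\hat A).
\]
The corresponding connections $\tau_\pm=\pi(V_\pm\cap K^\cG)$ are those of \cite{Ca,W1}. We say that $(P,h)$ and its associated vector bundles \emph{arise from} the reduction. This phrase always includes the generalized K\"ahler structure of $B$.

\begin{definition}\cite{LT,W2}
The reduction is Hamiltonian if $P=\mu^{-1}(0)$ for an equivariant map $\mu:\cM\to\mathfrak g^*$ with $\JJ_2\varphi_a=d\mu_a$. It is strong Hamiltonian if in addition $\langle\JJ_1d\mu_a,d\mu_b\rangle=0$ for all $a,b$.
\end{definition}

Given such a $\mu$, one has $\JJ_2K=K$, so the condition in (ii) holds automatically.

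The restriction to $P$ can be normalized as follows. Choose connection forms $\theta^a$ on $P$. The real invariant 2-form $b=-\theta^a\wedge\xi_a+\frac12\xi_a(V_c)\theta^a\wedge\theta^c$ satisfies $\iota_{V_a}b=-\xi_a|_{TP}$. After changing the splitting of $\TT P$ by $e^b$, the section $\varphi_a$ restricts to $V_a$. The 3-form on $P$ then becomes a basic form $q^*\tilde H$, and $E_{red}$ becomes $\TT B$ twisted by $\tilde H$. Adding basic forms to $b$ gives all splittings of $E_{red}$. This normalization is understood below.

\section{Generalized holomorphic structures from reduction}\label{dir}

\begin{lemma}\label{curv}
In any generalized K\"ahler reduction, let $A,A'\in\Gamma(\tilde L_1)$, and extend $\hat A,\hat A'$ to sections of $L_1$. Then
\begin{equation}\label{defect}
[\hat A,\hat A']|_P-\widehat{[A,A']}\in L_1\cap K .
\end{equation}
Consequently $(P,h)$ is generalized holomorphic whenever $K\cap\JJ_1K\subset N^*P$.
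\end{lemma}
\begin{proof}
Both terms lie in $L_1$, the first because $L_1$ is involutive. By fact (i), both lie in $K^\bot$ and represent $[A,A']$. This proves Eq.~(\ref{defect}). Applying $\pi$ gives
\[
[h(A),h(A')]-h([A,A'])\in\pi(L_1\cap K).
\]
Finally, $L_1\cap K$ is contained in the complexification of $K\cap\JJ_1K$, and $\pi$ kills $N^*P$.
\end{proof}

\noindent\emph{Remark}. For sections of $\tilde L_\pm$, extended within $L_\pm$, the difference in Eq.~(\ref{defect}) lies in $L_\pm\cap K=0$. This recovers the observation of \cite[\S~6]{W1} that $(P,h)$ is always biholomorphic.

\begin{theorem}\label{direct}
For every Hamiltonian reduction, the principal bundle $\mu^{-1}(0)$ and all its associated complex vector bundles are generalized holomorphic. Moreover, Eq.~(\ref{wang}) always holds.
\end{theorem}
\begin{proof}
Since $\JJ_2K=K$, we have $\JJ_1K=\cG K$. If $e$ and $\cG e$ both lie in the isotropic bundle $K$, then $\langle\cG e,e\rangle=0$ and $e=0$. Hence
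\begin{equation}\label{zero}
K\cap\JJ_1K=0,\qquad L_1\cap K=0,
\end{equation}
and Lemma~\ref{curv} gives the first claim.

The left side of Eq.~(\ref{wang}) equals $-(\nabla^-_Xd\mu)(Y)$ and so is tensorial. We may therefore take $X=h(A)$ and $Y=h(A')$ with $A\in\Gamma(\tilde L_+)$, $A'\in\Gamma(\tilde L_-)$. Extend $\hat A$ and $\hat A'$ within $L_+$ and $L_-$. In the metric splitting they are $X+g(X)$ and $Y-g(Y)$, and the $V_-$-part of their bracket is $\nabla^-_XY-g(\nabla^-_XY)$ \cite{Gu1}. By Eqs.~(\ref{defect}) and (\ref{zero}), the bracket lies in $K^\cG$ along $P$. So does its $V_-$-part, as $K^\cG$ is $\cG$-invariant. Thus $\nabla^-_XY$ is tangent to $P$.
\end{proof}

\section{Dirac lifts}\label{lift}

A Hamiltonian reduction leaves more on $P$ than the subbundle $\cL$.

\begin{definition}
A Dirac lift of a generalized holomorphic principal bundle $(P,h)$ is a $G$-invariant Dirac structure $\cD\subset\TT_\CC P$, for the 3-form $q^*\tilde H$, such that $\cL\subset\cD$ and $\cD\cap\cV=0$. A Dirac lift of a generalized holomorphic vector bundle $W$ is one of $P_W$.
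\end{definition}

Since $\cD\cap\cV^\bot=(\cD+\cV)^\bot$ has rank $\dim B$, a Dirac lift satisfies
\begin{equation}\label{DV}
\cD\cap\cV^\bot=\cL .
\end{equation}

\begin{proposition}\label{nec}
If $(P,h)$ arises from a Hamiltonian reduction, the restrictions of the elements of $L_1$ form a Dirac lift.
\end{proposition}
\begin{proof}
By Eq.~(\ref{zero}), $L_1\cap N^*P=0$, so the restrictions form an invariant Dirac structure $\cD$. It contains $\cL$, which consists of the restrictions of the lifts $\hat A$. An element of $L_1$ whose restriction lies in $\cV$ belongs to $K$, and hence is zero.
\end{proof}

Invariant sections of $\TT_\CC P$ are sections of $\cA\oplus\cA^*$ with $\cA=\cA(P)$. Their bracket is Eq.~(\ref{br}), read in the Cartan calculus of $\cA$ with the 3-form pulled back by the anchor. Hence Dirac lifts depend only on the complex Lie algebroid $\cA$ and on $h$. In particular, for a vector bundle they do not depend on the Hermitian metric.

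\begin{lemma}\label{funct}
Let $j:\cA\to\cA'$ be a morphism of complex Lie algebroids over $B$.

(a) If $j$ is onto and $\cD'\subset\cA'\oplus\cA'^*$ is a Dirac structure, then so is $j^!\cD'=\{Y+j^*\zeta\mid jY+\zeta\in\cD'\}$.

(b) If $\cD\subset\cA\oplus\cA^*$ is a Dirac structure and $\cD\cap\ker j=0$, then $j_!\cD=\{jY+\zeta\mid Y+j^*\zeta\in\cD\}$ is a Dirac structure.
\end{lemma}
\begin{proof}
The admissible pairs $(Y,\zeta)$ form the kernel of a bundle map from $\cA\oplus\cA'^*$ to $(\cA'\oplus\cA'^*)/\cD'$, respectively to $(\cA\oplus\cA^*)/\cD$. The hypothesis makes this map surjective and makes its kernel inject into the other double. So we obtain smooth isotropic subbundles of maximal rank. Call $Y+j^*\zeta$ and $jY+\zeta$ related. Since $j$ preserves brackets and $j^*$ commutes with $d$, related sections have related brackets. Involutivity follows.
\end{proof}

The condition can be written out in a local trivialization $\cA(P)=T_\CC B\oplus\mathfrak g_\CC$ of the Lie algebroid. Let $t_a$ be a basis of $\mathfrak g_\CC$ with $[t_a,t_b]=f_{ab}^ct_c$, and let $\theta^a$ be the dual basis. Write
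\[
h(A)=\pi(A)+\langle\Phi^a,A\rangle t_a,\qquad \Phi^a\in\Gamma\big(\overline{\tilde L_1}\big)=\Gamma(\tilde L_1^*).
\]

\begin{proposition}\label{local}
In such a trivialization, the Dirac lifts are the bundles spanned by $\cL$ and $\Theta^a=\theta^a-\Phi^a+r^{ab}t_b$, where the functions $r^{ab}=-r^{ba}$ satisfy
\begin{gather}
d_{\tilde L_1}r^{ab}+\Phi^d\,(f^a_{dc}r^{cb}+f^b_{dc}r^{ac})+[\Phi^a,\Phi^b]=0,\label{E1}\\
\sum_{\mathrm{cyclic}\ a,b,c}\big(f^a_{de}r^{bd}r^{ce}-\pi(\Phi^a)r^{bc}\big)=0.\label{E2}
\end{gather}
In particular, for $G=S^1$ there is always exactly one Dirac lift.
\end{proposition}
\begin{proof}
Let $\cD\supset\cL$ be maximal isotropic. The condition $\cD\cap\cV=0$ says that $\cD$ projects onto $\mathfrak g_\CC^*$. Modulo $\cL$, an element over $\theta^a$ has its $\TT_\CC B$-component in $\overline{\tilde L_1}$. Isotropy then forces it to be $\Theta^a$, with $r$ skew.

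Such a $\cD$ is involutive if and only if the alternating tensor $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on it. It does vanish when two arguments are in $\cL$, because $\cL$ is involutive. For the other components, let $e_i\in\Gamma(\TT_\CC B)$, put $X_i=\pi(e_i)$, and let $s_i=v_i+\lambda_i$ be functions with values in $\mathfrak g_\CC\oplus\mathfrak g_\CC^*$. Eq.~(\ref{br}) gives
\begin{align*}
\langle[e_1+s_1,e_2+s_2],e_3+s_3\rangle={}&\langle[e_1,e_2],e_3\rangle+\sum_{\mathrm{cyclic}}\lambda_1([v_2,v_3])\\
&+\langle X_1s_2,s_3\rangle-\langle X_2s_1,s_3\rangle+\langle X_3s_1,s_2\rangle .
\end{align*}
On $(\Theta^a,\Theta^b,A+\langle\Phi^d,A\rangle t_d)$ this is the left side of Eq.~(\ref{E1}) paired with $A$. On $(\Theta^a,\Theta^b,\Theta^c)$ it is the left side of Eq.~(\ref{E2}).

If $\dim G=1$, then $r=0$ and both equations are trivial. The local lifts are unique, so they patch together.
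\end{proof}

\section{Hamiltonian flows near a principal bundle}\label{flow}

Following \cite{Gu3}, a \emph{degenerate generalized K\"ahler structure} on $\cM$ is a pair of Dirac structures $(L_1,L_2)$, for the same real 3-form, with the following property: $\pi$ maps the intersections $L_+=L_1\cap L_2$ and $L_-=L_1\cap\bar L_2$ isomorphically onto subbundles $T^{0,1}_\pm$ complementary to their conjugates.

Let $(L_1^0,L_2^0)$ be such a pair. Injectivity of $\pi$ on $L^0_-$ means that $\pi(L^0_1)+\pi(\bar L^0_2)=T_\CC\cM$. Hence
\[
\Sigma=\{Y+\xi-\xi'\mid Y+\xi\in L^0_1,\ Y+\xi'\in\bar L^0_2\}
\]
is a Dirac structure for the zero 3-form \cite[\S~2]{Gu3}. The bundle $T^{0,1}_-=\Sigma\cap T_\CC\cM$ is thus involutive, and we write $\partial,\bar\partial$ for the operators of this complex structure.

Being maximal isotropic, $\Sigma$ projects onto the $(1,0)$-forms, with kernel $T^{0,1}_-$. So a smooth family of real functions $u_s$, $0\le s\le1$, determines unique \emph{real} vector fields $X_s$ with $X_s+\partial u_s\in\Gamma(\Sigma)$. Let $\phi_s$ be their flow. On the open set where it exists up to time $1$, define the real forms
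\begin{equation}\label{F}
\alpha=\frac12\int_0^1\phi_s^*\,\mathrm{Im}\,\partial u_s\,ds,\qquad F=d\alpha .
\end{equation}
Then $2\ii F=\int_0^1\phi_s^*\bar\partial\partial u_s\,ds$. The next lemma is essentially contained in \cite{Gu3}; we prove it to fix the signs.

\begin{lemma}\label{flowlem}
The pair $L_j=e^{\ii F}L_j^0$ is a degenerate generalized K\"ahler structure. It is generalized K\"ahler on the open set where
\begin{equation}\label{pos}
\langle A,\bar A\rangle+2\ii F(\pi A,\pi\bar A)>0\quad\text{for all } 0\ne A\in L_+^0 .
\end{equation}
\end{lemma}
\begin{proof}
Clearly $L_+=e^{\ii F}L_+^0$. Put $\beta_t=\int_0^t\phi_s^*\bar\partial\partial u_s\,ds$. For a local section $C$ of $\Sigma$, Eq.~(\ref{br}) gives
\[
\frac{d}{dt}\big(e^{-\beta_t}\phi_t^*C\big)=e^{-\beta_t}\phi_t^*[X_t+\partial u_t,C]\in e^{-\beta_t}\phi_t^*\Sigma .
\]
So $e^{-\beta_t}\phi_t^*\Sigma$ is independent of $t$, and $e^{2\ii F}\Sigma=\phi_1^*\Sigma$. Now $\pi$ maps $L_-=e^{\ii F}L_1^0\cap e^{-\ii F}\bar L_2^0$ isomorphically onto $e^{2\ii F}\Sigma\cap T_\CC\cM=\phi_1^*T^{0,1}_-$. This proves the first claim.

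The left side of Eq.~(\ref{pos}) is the pairing of $e^{\ii F}A$ with its conjugate. Where it is positive, $L_+\oplus\bar L_+$ is the complexification of a maximal positive subbundle $V_+$. The bundle $L_-$ is orthogonal to $L_+\subset L_1$ and to $\bar L_+\subset\bar L_2$. Hence $L_-\oplus\bar L_-$ is the complexification of the negative bundle $V_+^\bot$. It follows that $L_1=L_+\oplus L_-$ and $L_2=L_+\oplus\bar L_-$ form a generalized K\"ahler structure.
\end{proof}

Positivity will come from an elementary observation.

\begin{lemma}\label{elem}
Let $k_\epsilon$ be a smooth family of Hermitian forms on a vector bundle. Suppose that $k_0\ge0$ and that $\dot k=\partial_\epsilon k_\epsilon|_{\epsilon=0}$ is positive definite on $\ker k_0$. Then $k_\epsilon>0$ for all small $\epsilon>0$, locally uniformly on the base.
\end{lemma}
\begin{proof}
Locally $Ck_0+\dot k>0$ for a large constant $C$, and $k_\epsilon=(1-C\epsilon)k_0+\epsilon(Ck_0+\dot k)+O(\epsilon^2)$.
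\end{proof}

For the rest of the section, let $(P,h)$ be biholomorphic over $B$. Let $\cM$ be a $G$-manifold containing $P$ as a closed invariant submanifold, and let $p:\cM\to B$ be an invariant map extending $q$. We use the 3-form $p^*\tilde H$ and the extended action $\varphi_a=V_a$. An invariant degenerate generalized K\"ahler structure on $\cM$ is called \emph{adapted} if every element of $\cL_\pm$ is the restriction of an element of $L_\pm$.

\begin{lemma}\label{recog}
An adapted generalized K\"ahler structure on $\cM$ defines a generalized K\"ahler reduction, and $(P,h)$ arises from it.
\end{lemma}
\begin{proof}
Here $K=\cV\oplus N^*P$ and $E_{red}=\TT B$. Let $A=X+\xi\in\tilde L_\pm$. An element of $L_\pm$ restricting to $h(A)+q^*\xi$ lies in $K^\bot$ and represents $A$. As an eigenvector of $\cG$, it lies in $K^\cG$. These elements and their conjugates span $K^\cG$, because $\tilde L_\pm$ and their conjugates span $\TT_\CC B$. So $K^\cG$ is $\JJ_1$-invariant, the reduced structure is the given one, and $\pi(\hat A)=h(A)$.
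\end{proof}

Call $u_s$ \emph{admissible} if each $u_s$ is $G$-invariant and vanishes along $P$ together with its differential. Then $\phi_s$ fixes $P$ pointwise. So $\alpha$ and $F$ are defined and invariant on an invariant neighbourhood of $P$, and $\alpha$ vanishes at the points of $P$. At these points we also have
\begin{equation}\label{hess}
\bar\partial\partial u_s(Z,Y)=\mathrm{Hess}\,u_s(Z,Y^{1,0}),\qquad Z\in T^{0,1}_-,\ Y\in T_\CC\cM.
\end{equation}

\begin{proposition}\label{thick}
Let $(L_1^0,L_2^0)$ be adapted, and let $u^\epsilon_s$, $\epsilon>0$, be a smooth family of admissible functions. Suppose that for $u_s^\epsilon$, Eq.~(\ref{pos}) holds on $P$ for all small $\epsilon$, locally uniformly. Then for some admissible $u_s$, the pair $e^{\ii F}L_j^0$ is an adapted generalized K\"ahler structure on an invariant neighbourhood of $P$.
\end{proposition}
\begin{proof}
At $x\in P$, both $d\phi_s$ and $F$ depend only on the Hessians at $x$ of the functions $u_s$. Replace $\epsilon$ by $\varepsilon\circ p$, where $\varepsilon$ is a sufficiently small positive smooth function on $B$. The resulting functions are admissible, and their Hessians at $x$ are those obtained for the constant $\varepsilon(q(x))$. So Eq.~(\ref{pos}) holds on all of $P$, hence near $P$, and Lemma~\ref{flowlem} applies.

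It remains to see that the new structure is adapted. Let $A\in L_\pm^0$ with $Z=\pi(A)$ tangent to $P$. In the $+$ case, $e^{\ii F}A\in L_+$ has the same restriction as $A$, since $F$ pulls back to zero on $P$. In the $-$ case, $d\phi_s(Z)=Z$ and $Z$ is in the kernel of $\mathrm{Hess}\,u_s$. Then $\iota_ZF=0$ by Eq.~(\ref{hess}), so $A$ itself lies in $L_-$.
\end{proof}

\section{Bundles arising from Hamiltonian reduction}\label{ham}

\begin{theorem}\label{hamconv}
Let $(P,h)$ be a generalized holomorphic principal $G$-bundle over a generalized K\"ahler manifold $B$. Then $(P,h)$ arises from a Hamiltonian reduction if and only if it has a Dirac lift. If it does and $B$ is compact, then it arises from the Hamiltonian reduction of a compact generalized K\"ahler manifold.
\end{theorem}
\begin{proof}
Necessity is Prop.~\ref{nec}. Conversely, let $\cD$ be a Dirac lift.

\emph{Step 1: a degenerate structure.} Let $p:P^\CC=G^\CC\times_GP\to B$ be the complexified principal bundle, and let $\mathcal W$ be the bundle of $(0,1)$-vectors tangent to its fibres. Then
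\[
T_\CC P^\CC/G^\CC=\cA(P)\oplus\mathcal W/G^\CC .
\]
The first summand is the subalgebroid of invariant vector fields tangent to $P$. The second is an ideal, since the flow of a real invariant vector field is holomorphic on the fibres. So the projection $\rho$ onto $\cA(P)$ is a morphism of Lie algebroids. By Lemma~\ref{funct}(a), we obtain two $G^\CC$-invariant Dirac structures on $P^\CC$:
\[
L_1^0=\rho^!\cD,\qquad L_2^0=\{Y+p^*\xi\mid p_*Y+\xi\in\tilde L_2\}.
\]
Since $p^*=\rho^*q^*$ and $\rho^*$ is injective, Eq.~(\ref{DV}) gives
\begin{equation}\label{L0}
L^0_\pm=\{Y+p^*\xi\mid A=p_*Y+\xi\in\tilde L_\pm,\ \rho Y=h(A)\}.
\end{equation}
Thus $\pi$ is injective on $L^0_\pm$, and its image is an extension of $T^{0,1}_\pm B$ by $\mathcal W$. This image is complementary to its conjugate, so $(L^0_1,L^0_2)$ is a degenerate generalized K\"ahler structure. Taking $Y=h(A)$ in Eq.~(\ref{L0}) shows that it is adapted.

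\emph{Step 2: positivity.} On $L_+^0$, the Hermitian form $\langle\cdot,\bar\cdot\rangle$ is the pull-back of the positive form on $\tilde L_+$. So it is semi-positive with kernel $\mathcal W$. Using an invariant norm on $\mathfrak g$, define
\[
u(\exp(\ii y)\,x)=|y|^2,\qquad y\in\mathfrak g,\ x\in P,
\]
and take $u^\epsilon_s=\epsilon u$. Along $P$ we have $2\ii F=\epsilon\,\bar\partial\partial u+O(\epsilon^2)$. The Hessian of $u$ is semi-positive with kernel $TP$, and $\mathcal W\cap T_\CC P=0$. Since $\mathcal W\subset T^{0,1}_-$, Eq.~(\ref{hess}) gives $\bar\partial\partial u(Z,\bar Z)>0$ for $0\ne Z\in\mathcal W$. By Lemma~\ref{elem} and Prop.~\ref{thick}, we obtain an adapted generalized K\"ahler structure $L_j=e^{\ii F}L_j^0$ on an invariant neighbourhood $\cM$ of $P$.

\emph{Step 3: the moment map.} Put $\mu_a=\alpha(V_a)$. Since $\alpha$ is invariant, $\mu$ is equivariant and $\iota_{V_a}F=-d\mu_a$. From $V_a\in L_2^0$ we get $V_a-\ii\,d\mu_a\in L_2$, that is,
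\[
\JJ_2V_a=d\mu_a .
\]
The action is free, so $\mu$ is a submersion. It vanishes on $P$, which has codimension $\dim G$. After shrinking $\cM$ we therefore have $\mu^{-1}(0)=P$. By Lemma~\ref{recog}, $(P,h)$ arises from this Hamiltonian reduction.

\emph{Step 4: compactness.} Let $B$ be compact. We use a cut in the spirit of \cite{Le,We}. Let $\mathcal X$ be a smooth projective compactification of $G^\CC$, equivariant for the action $(g_1,g_2)z=g_1zg_2^{-1}$. To obtain one, take the closure of $G^\CC\subset GL_m(\CC)$ in $\mathbb P(\CC\oplus\mathfrak{gl}_m)$ and resolve it equivariantly \cite[Ch.~3]{Ko}. An equivariant projective embedding gives $\mathcal X$ a $G\times G$-invariant K\"ahler form with a moment map $(\nu_1,\nu_2)$. We regard $\mathcal X$ as generalized K\"ahler with $\JJ_2$ symplectic.

The diagonal subgroup fixes $1\in G^\CC$, so each $\nu_j(1)$ is $G$-invariant and may be subtracted. Then $\nu_1$ and $\nu_2$ vanish on $G\subset\mathcal X$. The second action is free near $G$, so by dimension $G$ is open and closed in $\nu_2^{-1}(0)$. The zero level of a moment map on a compact connected symplectic manifold is connected \cite{Ki}. Hence $\nu_2^{-1}(0)=G$.

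Choose a relatively compact invariant open neighbourhood $O$ of $P$ in $\cM$. Scale the K\"ahler form so that $|\nu_1|<\min_{\partial O}|\mu|$ on $\mathcal X$. Let $G$ act on $O\times\mathcal X$ through $O$ and the first action on $\mathcal X$. This action is free and Hamiltonian, and
\[
\cM'=\{(y,z)\in O\times\mathcal X\mid\mu(y)+\nu_1(z)=0\}/G
\]
is a compact generalized K\"ahler manifold. Its 3-form is pulled back from $B$.

Let $V_a'$ generate the second action. The sections $V_a'-\ii\,d\nu_{2,a}$ are invariant sections of the bundle $L_2\cap K^\bot$ of the reduction just performed. By fact (ii), the second action descends to a Hamiltonian action on $\cM'$ with moment map $\nu_2$. Its zero level is $(P\times G)/G$, which the equivariant map $x\mapsto[x,1]$ identifies with $P$.

Finally, let $C\in L_\pm$ at $x\in P$ restrict to a given element of $\cL_\pm$. Then $(C,0)$ at $(x,1)$ lies in the bundle $L_\pm\cap K^\bot$ of the same reduction. It descends to an element of $L_\pm$ on $\cM'$ with the same restriction to $P$. So $\cM'$ is adapted, and Lemma~\ref{recog} completes the proof.
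\end{proof}

\begin{corollary}\label{vb}
A generalized holomorphic vector bundle $W$ of rank $m$ over $B$ arises from a Hamiltonian reduction by some group if and only if it has a Dirac lift. The group can then be taken to be $U(m)$. In particular, every generalized holomorphic line bundle arises from a Hamiltonian circle reduction, of a compact manifold if $B$ is compact.
\end{corollary}
\begin{proof}
Suppose that $W$ is associated to a bundle $(P,h)$ with Dirac lift $\cD$. An invariant Hermitian product on the representation gives a metric on $W$ and a bundle map $P\to P_W$. The induced morphism $j:\cA(P)\to\cA(P_W)$ has vertical kernel, so $j_!\cD$ is a Dirac structure by Lemma~\ref{funct}(b). It contains the bundle $\cL$ of $j\circ h$. If $jY+\zeta\in j_!\cD$ is a vertical vector, then $\zeta=0$ and $Y\in\cD\cap\cV=0$. Thus $j_!\cD$ is a Dirac lift of $W$. The rest follows from Thm.~\ref{hamconv} and Prop.~\ref{local}.
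\end{proof}

\section{Bundles arising from general reduction}\label{gen}

Without a Dirac lift, the construction on $P^\CC$ is not available. We use a cotangent bundle instead, because its real symplectic form is independent of the complex structure of the base.

\begin{theorem}\label{univ}
Let $P$ be a principal $G$-bundle with two connections $\tau_\pm$ over a generalized K\"ahler manifold $B$. Then $(P,\tau_+,\tau_-)$ arises from a generalized K\"ahler reduction if and only if it is biholomorphic. In particular, every generalized holomorphic vector bundle over $B$ arises from a generalized K\"ahler reduction.
\end{theorem}
\begin{proof}
Necessity was recalled after Lemma~\ref{curv}. Assume that $P$ is biholomorphic.

\emph{Step 1: a manifold with two complex structures.} As $\tau_\pm$ has curvature of type $(1,1)$, it makes $P^\CC$ a holomorphic principal bundle over $(B,\tilde J_\pm)$, in which the horizontal spaces are complex.

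The complex vector bundle $(TB,\tilde J_\mp)$ is also holomorphic over $(B,\tilde J_\pm)$ \cite{Gu2}. Indeed, the bracket gives a flat $\tilde L_+$-connection on $\tilde L_2/\tilde L_+\cong T^{1,0}_-B$ and a flat $\tilde L_-$-connection on $\overline{\tilde L_2}/\tilde L_-\cong T^{1,0}_+B$.

Hence the fibre product $S=P^\CC\times_BTB$ has two $G$-invariant complex structures $I_\pm$. Embed $P$ in $S$ using the zero section of $TB$. At $x\in P$ over $b\in B$,
\[
T_xS=\tau_\pm\oplus T_bB\oplus\mathfrak g_\CC,\qquad I_\pm=\tilde J_\pm\oplus\tilde J_\mp\oplus\ii .
\]
Let $X^{(s)}$ be the horizontal lift of $X\in T_bB$ for the connection $(1-s)\tau_++s\tau_-$. With $c_s=\cos\frac{\pi s}2$ and $d_s=\sin\frac{\pi s}2$, define automorphisms of $T_xS$ by
\[
a_s(X^{(0)},Y,z)=\big((c_sX+d_sY)^{(s)},\,-d_sX+c_sY,\,z\big).
\]
They depend equivariantly on $x$ and fix $\cV$ pointwise. Moreover $a_0=\mathrm{id}$ and $a_1I_+=I_-a_1$. The factor $TB$ was included in $S$ so that such a path exists.

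\emph{Step 2: a degenerate structure.} Let $\cN=T^*S$, with canonical symplectic form $\omega$. Taking real parts identifies the holomorphic cotangent bundle of $(S,I_\pm)$ with $\cN$. So $\cN$ carries two invariant holomorphic symplectic structures $\Omega_\pm$, with $\mathrm{Re}\,\Omega_\pm=\omega$ and $\ker\Omega_\pm=T^{0,1}_\pm\cN$. Along the zero section, $T\cN=TS\oplus T^*S$ and
\begin{equation}\label{Om}
\Omega_\pm\big((v,\xi),(v',\xi')\big)=\xi(v'-\ii I_\pm v')-\xi'(v-\ii I_\pm v).
\end{equation}

Embed $P$ in $\cM=B\times\cN$ by $x\mapsto(q(x),x)$, and let $p$ be the first projection. For $\epsilon>0$ put
\[
F_1=\tfrac\epsilon2(\Omega_-+\Omega_+),\qquad F_2=\tfrac\epsilon2(\Omega_--\Omega_+),\qquad L^0_j=\tilde L_j\oplus e^{F_j}T_\CC\cN .
\]
The form $F_2$ is purely imaginary, so $F_1-F_2=\epsilon\Omega_+$ and $F_1-\bar F_2=\epsilon\Omega_-$. Therefore
\[
L^0_\pm=\tilde L_\pm\oplus e^{F_1}T^{0,1}_\pm\cN,\qquad\Sigma=\tilde\Sigma\oplus e^{\epsilon\Omega_-}T_\CC\cN ,
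\]
where $\tilde\Sigma$ is the corresponding bundle on $B$. So $(L_1^0,L_2^0)$ is a degenerate generalized K\"ahler structure, and its two complex structures do not depend on $\epsilon$.

It is adapted. Indeed, for $A=X+\xi\in\tilde L_\pm$ the vector $h(A)$ lies in $T^{0,1}_\pm S\subset T^{0,1}_\pm\cN$. The element $(A,e^{F_1}h(A))$ of $L^0_\pm$ restricts to $h(A)+q^*\xi$, because $F_1$ pulls back to zero on $S$.

\emph{Step 3: a path of linear symplectic maps.} Choose an invariant field $Q$ of semi-positive quadratic forms on $T\cN|_P$ with kernel $\cV$. On the vector space $T_x\cN$, let $\Lambda$ be the linear vector field with $\iota_\Lambda\omega=\frac12dQ$. Then $\iota_\Lambda\Omega_+=\partial_+Q$, where $\partial_+$ refers to the $+$ complex structure. For $0\ne Z\in T^{0,1}_+\cN$ we get
\[
(\exp(t\Lambda)^*\Omega_+)(Z,\bar Z)=t\,\mathrm{Hess}\,Q(Z,\bar Z)+O(t^2).
\]
The leading term is positive since $\cV\cap I_+\cV=0$. Fix a positive smooth function $t$ on $B$ so small that the left side is positive for all such $Z$. Set
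\[
\psi_s=\big(a_s\oplus(a_s^*)^{-1}\big)\circ\exp(st\Lambda).
\]
This is an equivariant path of symplectic automorphisms of $T\cN|_P$. It starts at the identity and fixes $\cV$ pointwise. By Eq.~(\ref{Om}), the map $a_1\oplus(a_1^*)^{-1}$ pulls $\Omega_-$ back to $\Omega_+$. Hence
\begin{equation}\label{fibpos}
(\psi_1^*\Omega_-)(Z,\bar Z)>0,\qquad 0\ne Z\in T^{0,1}_+\cN|_P .
\end{equation}

The generator $\Lambda_s=\dot\psi_s\psi_s^{-1}$ satisfies $\iota_{\Lambda_s}\omega=\frac12dQ_s$ for quadratic forms $Q_s$ whose kernels contain $\cV$. The normal bundle of $P$ in $\cM$ is $T\cN|_P/\cV$. Using an invariant tubular neighbourhood and a cut-off function, we find admissible functions $u_s$ on $\cM$ such that, for each $x\in P$, the quadratic part of $u_s(q(x),\cdot)$ at $x$ is $Q_s$.

\emph{Step 4: positivity.} Apply the construction of \S~\ref{flow} to the functions $\epsilon u_s$. By the formula for $\Sigma$, the vector field is $\epsilon X_s^B+X_s^\cN$. Here $X^B_s$ and $X_s^\cN$ are tangent to the two factors and independent of $\epsilon$, and
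\[
\iota_{X_s^\cN}\Omega_-=\partial_\cN u_s,\qquad\text{so that}\qquad \iota_{X_s^\cN}\omega=\tfrac12d_\cN u_s .
\]
The flow $\phi^\epsilon_s$ thus depends smoothly on $\epsilon$, also at $\epsilon=0$. So does $\beta^\epsilon=\int_0^1(\phi_s^\epsilon)^*\bar\partial\partial u_s\,ds$. On $L_+^0\cong\tilde L_+\oplus T^{0,1}_+\cN$, the Hermitian form in Eq.~(\ref{pos}) is
\[
k_\epsilon(A,Z)=\langle A,\bar A\rangle+\epsilon\,\Omega_-(Z,\bar Z)+\epsilon\,\beta^\epsilon(\pi A+Z,\pi\bar A+\bar Z).
\]
The form $k_0$ is semi-positive with kernel $T^{0,1}_+\cN$.

The flow $\phi^0_s$ preserves each slice $\{b\}\times\cN$, and its differential along the slice at $x\in P$ is $\psi_s$. On a slice, $\bar\partial\partial u_s$ pulls back to the Lie derivative of $\Omega_-$ along $X_s^\cN$. Therefore $\beta^0=\psi_1^*\Omega_--\Omega_-$ on $T_x\cN$, and
\[
\dot k(0,Z)=(\psi_1^*\Omega_-)(Z,\bar Z).
\]
By Eq.~(\ref{fibpos}) and Lemma~\ref{elem}, Eq.~(\ref{pos}) holds on $P$ for all small $\epsilon$, locally uniformly.

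The fibrewise dilation $m_\epsilon$ of $T^*S$ fixes $P$ and satisfies $m_\epsilon^*\Omega_\pm=\epsilon\Omega_\pm$. It carries our data to the fixed structure with $\epsilon=1$ and the admissible functions $u_s^\epsilon=\epsilon\,u_s\circ(\mathrm{id}\times m_\epsilon^{-1})$. Prop.~\ref{thick} and Lemma~\ref{recog} now give the theorem. For a vector bundle $W$, apply it to $P_W$.
\end{proof}

\noindent\emph{Remark}. The manifold produced here is an open neighbourhood of $P$ in $B\times T^*S$. In contrast with Thm.~\ref{hamconv}, we do not claim that it can be made compact. The submanifold $P$ is of the general kind allowed in \cite[Thm.~6.1]{W1} and is not presented as a level set.

\section{Examples}\label{ex}

The first three examples show that the inclusions in the introduction are strict. Recall that where $\pi:\tilde L_1\to T_\CC B$ is an isomorphism, for instance when $\tilde L_1$ is symplectic, a generalized holomorphic structure is an ordinary flat connection \cite{Gu0}.

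\textbf{A reduction whose bundles are not generalized holomorphic.} Consider $S^3\subset\CC^2$ with the scalar circle action, but take $\JJ_1$ to be the symplectic structure and $\JJ_2$ the complex one. This is a generalized K\"ahler reduction with quotient $\CC P^1$. The tautological line bundle arises from it and has no flat connection. So Thm.~\ref{direct} does not extend to all reductions.

\textbf{A generalized holomorphic bundle without Dirac lift.} Let $B=\CC P^1$ with its K\"ahler structure and $\tilde L_1=T^{0,1}\oplus(T^{1,0})^*$. Give the trivial bundle $W$ of rank two the co-Higgs structure
\[
\mathrm{D}=\bar\partial+\mathrm{diag}(\partial_z,\,z\partial_z).
\]
Use the matrix units as a basis of $\mathfrak{gl}_2$, with $t_1,t_2$ the diagonal ones. Then $\Phi^1=\partial_z$, $\Phi^2=z\partial_z$, and the other $\Phi^a$ vanish. Also $f^a_{dc}=0$ whenever $a,d\in\{1,2\}$. For $(a,b)=(1,2)$, Eq.~(\ref{E1}) reads
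\[
\bar\partial r^{12}+\partial_z=0 .
\]
This is impossible, even locally, since one term is a form and the other a nonzero vector field. By Cor.~\ref{vb}, $W$ arises from no Hamiltonian reduction, although each of its two summands does. By Thm.~\ref{univ}, it arises from a non-Hamiltonian one.

\textbf{A bundle that requires an action which is not strong.} Let $B=\mathbb H^2/\Gamma$ be a closed hyperbolic surface with area form $\omega$. Order its generalized K\"ahler structure so that $\tilde L_1=e^{\ii\omega}T_\CC B$. Lift $\Gamma$ to $SL_2(\mathbb R)$, and let $W=(\mathbb H^2\times\CC^2)/\Gamma$ be the resulting flat bundle.

In flat frames $\Phi=0$, so Eq.~(\ref{E1}) says that $r$ is a parallel section of $\wedge^2\mathrm{End}\,W$. The group $\Gamma$ is Zariski dense in $SL_2(\CC)$, and $\wedge^2\mathfrak{gl}_2\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Hence $r=0$, which also solves Eq.~(\ref{E2}). So $W$ has exactly one Dirac lift $\cD_W$, and $W$ arises from the Hamiltonian reduction of a compact manifold.

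Suppose that $W$ arises from a strong Hamiltonian reduction, by any group. The elements $\JJ_1d\mu_a+\ii\,d\mu_a$ of $L_1$ then have vector parts tangent to $P$, and their restrictions are real. Their pairings with the $\varphi_b$ form the invertible matrix $-\langle\cG\varphi_a,\varphi_b\rangle$. So the real elements of the Dirac lift $\cD$ of Prop.~\ref{nec} project onto $\cV^*$.

This property passes to $j_!\cD=\cD_W$, with $j$ and the metric on $W$ as in Cor.~\ref{vb}. Indeed, let $\lambda$ be a real vertical covector of $P_W$, and choose a real $Y+\xi\in\cD$ with $\xi|_\cV=j^*\lambda$. Any real extension of $\lambda$ can be corrected by a basic covector to a real $\zeta$ with $j^*\zeta=\xi$. Then $jY+\zeta$ is a real element of $\cD_W$ over $\lambda$.

On $P_W$ write the flat connection form as $\theta=\theta_0+\ii\gamma$, where $\theta_0$ is a unitary connection and $\gamma$ is a horizontal $\mathfrak u(2)$-valued form. Then
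\[
\cD_W=\{Y+\ii\,\iota_Yq^*\omega+\lambda(\theta)\mid\theta(Y)=0,\ \lambda\in\mathfrak{gl}_2^*\}.
\]
For a real element, $X=q_*Y$ and $\lambda$ are real, $\gamma(X)=0$, and $\iota_X\omega+\lambda(\gamma)=0$. Every real $\lambda$ occurs. If $\gamma$ were injective on some $T_bB$, we would get $\lambda(\gamma)=0$ there for all $\lambda$, which is absurd. So at each point of $B$, the Hermitian metric is parallel for the flat connection in some direction.

The metric is an equivariant map from $\mathbb H^2$ to the positive Hermitian forms on $\CC^2$. Restrict these forms to $\mathbb R^2$, take real parts and normalize the determinant. We obtain an equivariant map from $\mathbb H^2$ to $SL_2(\mathbb R)/SO(2)=\mathbb H^2$ whose differential is singular everywhere. It descends to a map $B\to B$ of degree zero which is homotopic to the identity, a contradiction. Thus Thm.~\ref{direct} produces bundles that \cite[Thm.~6.9]{W2} cannot produce.

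\textbf{Irreducible bundles of every rank on $\CC P^2$.} Put $\ell_1=z_0-z_1$, $\ell_2=z_1-z_2$ and $\ell_3=z_2-z_0$. The curve $C=\{\ell_1\ell_2\ell_3=0\}$ is the type-jumping locus of an example in \cite[\S~7]{W1}. Let $\sigma$ be a holomorphic Poisson structure with zero divisor $C$. By Goto's theorem \cite{Go}, a sufficiently small multiple of any holomorphic Poisson structure on a compact K\"ahler manifold defines one half of a generalized K\"ahler structure. After scaling $\sigma$, we may thus assume that $\CC P^2$ is generalized K\"ahler with
\[
\tilde L_1=\{X+\sigma(\eta)+\eta\mid X\in T^{0,1},\ \eta\in(T^{1,0})^*\}.
\]

Choose $R_1,R_2\in\mathfrak{gl}_m$ with no common invariant subspace other than $0$ and $\CC^m$. On the trivial bundle $W$ of rank $m$, put
\[
\nabla=d+R_1\eta_1+R_2\eta_2,\qquad\eta_j=d\log(\ell_j/\ell_3).
\]
Since $\ell_1+\ell_2+\ell_3=0$, we have $\eta_1\wedge\eta_2=0$, so $\nabla$ is flat. The vector fields $\sigma(\eta_j)$ are holomorphic on $\CC P^2$. Hence $\mathrm{D}_A=\nabla_{\pi(A)}$ extends over $C$ to a generalized holomorphic structure, as is usual for logarithmic connections \cite{Po}.

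The $\nabla$-horizontal lift $\hat\sigma$ of $\sigma$ is a section of $\wedge^2(T^{1,0}\oplus\mathfrak{gl}_m)$. Its coefficients are $\sigma$, $\sigma(\eta_j)$ and $\sigma(\eta_1,\eta_2)=0$, so it also extends holomorphically over $C$. Let
\[
\cD=\{X+\hat\sigma(\zeta)+\zeta\mid X\in T^{0,1},\ \zeta\in(T^{1,0}\oplus\mathfrak{gl}_m)^*\}.
\]
This is a smooth maximal isotropic bundle meeting $\mathfrak{gl}_m$ trivially. Away from $C$ it is the Dirac lift given by $r=0$ in flat frames. By continuity it is a Dirac lift everywhere. By Thm.~\ref{hamconv}, $W$ arises from a Hamiltonian $U(m)$-reduction of a compact generalized K\"ahler manifold.

A subbundle preserved by $\mathrm{D}$ is holomorphic and is $\nabla$-invariant away from $C$. For $j=1,2$, it is therefore preserved by the residue $R_j$ along the line $\ell_j=0$. Its fibre at $[1:1:1]$ is invariant under both $R_1$ and $R_2$. So $W$ has no generalized holomorphic subbundle other than $0$ and $W$.

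\end{document}
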